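\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bq}{/\!\!/}

\title{Momentum Cones and the Sharp Weyl Remainder\\ on Normal Homogeneous Spaces and Biquotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the remainder $R(\lambda)$ in Weyl's law on a compact homogeneous space or biquotient of dimension $n$ with a metric induced by a bi-invariant one. We show that its size is governed by the dimension $r$ of the momentum cone of the geodesic flow. A power improvement of the general bound $O(\lambda^{n-1})$ holds if and only if $r\ge 2$. For $r\ge5$ we prove that $R(\lambda)=O(\lambda^{n-2})$, which is the exact order on every nonflat space. For homogeneous spaces with $r\ge5$ we give an arithmetic condition, necessary and sufficient for the counting function to have a second asymptotic term; this term is a multiple of the total scalar curvature. As applications we find the order of the remainder on all symmetric spaces of compact type and rank at least five, and we prove the estimates predicted by Iosevich and Wyman for products of normal biquotients and Zoll manifolds.

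\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 58J50; 53C30; 11P21; 53D20
\end{abstract}

\section{Introduction}

Counting the eigenvalues of the Laplacian is a problem which, for the square torus, goes back to Gauss. Let $M$ be a closed Riemannian manifold of dimension $n$ and let $\lambda_j^2$ be the eigenvalues of its Laplacian. Weyl's law reads
\begin{gather*}
N_M(\lambda):=\#\{j\,|\,\lambda_j\le\lambda\}=\frac{\operatorname{vol}M}{(4\pi)^{n/2}\,\Gamma(n/2+1)}\,\lambda^n+R_M(\lambda),\qquad R_M(\lambda)=O\big(\lambda^{n-1}\big),
\end{gather*}
see \cite{hor}. The bound is attained on spheres and improves to $o(\lambda^{n-1})$ when the closed geodesics have measure zero \cite{dg}. Power improvements are known under stronger dynamical hypotheses \cite{vol}, but the true order of $R_M$ has been found for few manifolds. The model case is that of flat tori of dimension $n\ge5$. There $R_M(\lambda)=O(\lambda^{n-2})$, and $R_M(\lambda)=o(\lambda^{n-2})$ if the torus is irrational. This is a theorem of G\"otze \cite{go}, proved earlier for $n\ge9$ by Bentkus and G\"otze \cite{bg}.

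Among curved spaces, the orthogonal and unitary groups were treated by Morris and Taheri \cite{mt}, who obtained the sharp order when the rank is at least five. Iosevich and Wyman \cite{iw} proved the bound $O(\lambda^{n-1-(p-1)/(p+1)})$ for a product of $p$ round spheres. They conjectured a power improvement on every Riemannian product and predicted the bound $O(\lambda^{n-2})$ for five or more factors. Their theorem was extended to products of rank one symmetric spaces by Indukuri and Mukherjee \cite{im} and to products of Zoll manifolds by Wang \cite{wang}. Huang, Sogge and Taylor \cite{hst} obtained sharp estimates for products of five or more standard spheres and showed that improved remainders are inherited by products. For arbitrary products Canzani and Galkowski \cite{cg} proved a logarithmic improvement.

The problem considered in this paper is to find the order of $R_M$ on a general compact symmetric space and, more widely, on any quotient $G/K$ or $G\bq H$ of a compact Lie group with a bi-invariant metric. The results on groups and on products of spheres rest on explicit polynomial formulas for the multiplicities. In general the multiplicities are branching coefficients. They are not polynomial, and they live on a cone whose boundary affects the count.

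We solve this problem in terms of one integer, the \emph{rank} $r$, which is the number of independent integrals of the geodesic flow coming from the Casimir functions of $G$. We prove (Theorem~\ref{main}) that
\begin{gather*}
R_M(\lambda)=\begin{cases}
O\big(\lambda^{n-4/3}\big), & r=2,\\
O\big(\lambda^{n-r/2+\varepsilon}\big), & r=3,4,\\
O\big(\lambda^{n-2}\big), & r\ge5,
\end{cases}
\end{gather*}
and that no improvement is possible for $r=1$. On a nonflat space $R_M(\lambda)$ is never $o(\lambda^{n-2})$. Thus on such spaces we obtain the exact order for $r\ge5$ and the exact exponent for $r=4$. For homogeneous spaces with $r\ge5$ we also decide when $R_M(\lambda)/\lambda^{n-2}$ has a limit. We do not determine the exponent for $r=2,3$; these cases contain the classical circle and sphere problems. The conjecture of \cite{iw} is proved here only for the class of products described in Theorem~\ref{prod}.

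In Section~\ref{s.cone} we define the momentum cone and the rank, relate them to the spectrum, and compute some examples.

In Section~\ref{s.model} we avoid the computation of multiplicities by regarding them as the Hilbert function of a graded integral domain. A monomial basis of this domain splits the spectrum into finitely many pieces, each consisting of the values of a quadratic polynomial at the integer points of an orthant. The absence of zero divisors forces the largest pieces to have rank $r$ (Theorem~\ref{model}).

Section~\ref{s.lattice} is devoted to the resulting lattice point problem. We follow the Fourier method of \cite{bg,go} and use a mean value theorem of Buterus, G\"otze, Hille and Margulis \cite{bghm}. The quadratic forms here are degenerate, and the faces of the orthant have to be handled without logarithmic loss (Theorem~\ref{lattice}).

The main result is proved in Section~\ref{s.main} and applied in Section~\ref{s.appl}. Section~\ref{s.concl} lists the questions left open.

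We use the following notation: $\N=\{0,1,2,\dots\}$, $\R_+=[0,\infty)$, $e(u)=\exp(2\pi{\rm i}u)$. The Laplacian $\Delta$ is nonnegative and $\lambda$ is large. The letters $c$, $C$ denote positive constants independent of~$\lambda$.

\section{Normal biquotients and their momentum cones}\label{s.cone}

Let $G$ be a compact connected Lie group with the bi-invariant metric given by an $\operatorname{Ad}$-invariant scalar product $\langle\,,\,\rangle$ on $\mathfrak g$, by which we identify $\mathfrak g$ with $\mathfrak g^*$. Fix a Cartan subalgebra $\mathfrak t$ and a closed Weyl chamber $\mathfrak t_+$. Let $\Lambda\subset\mathfrak t$ be the weight lattice of $G$, $\rho$ the half-sum of the positive roots, and $V_\mu$ the irreducible module with highest weight $\mu\in\Lambda_+=\Lambda\cap\mathfrak t_+$.

\begin{Definition}
Let $H\subset G\times G$ be a closed subgroup whose action $(h_1,h_2)g=h_1gh_2^{-1}$ on $G$ is free modulo its kernel. The manifold $M=G\bq H$ of orbits, with the metric for which $G\to M$ is a Riemannian submersion, is called a \emph{normal biquotient}. If $H=\{e\}\times K$, then $M=G/K$ is called a \emph{normal homogeneous space}. We always assume that $n=\dim M\ge1$.
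\end{Definition}

By the Peter--Weyl theorem the $G\times G$-module $L^2(G)$ is the sum of the modules $V_\mu\boxtimes V_\mu^*$, on which the Laplacian acts by the scalars $\kappa(\mu)=\langle\mu,\mu+2\rho\rangle$. Put
\begin{gather*}
m(\mu)=\dim\big(V_\mu\boxtimes V_\mu^*\big)^H,\qquad S=\{\mu\in\Lambda_+\,|\,m(\mu)\neq0\}.
\end{gather*}

\begin{Lemma}\label{spec}
Let $E_1\le E_2\le\cdots$ be the numbers $\kappa(\mu)$, each repeated $m(\mu)$ times, and let $\lambda_1^2\le\lambda_2^2\le\cdots$ be the spectrum of $M$. Then $|E_j-\lambda_j^2|\le C$. For a normal homogeneous space $E_j=\lambda_j^2$.
\end{Lemma}

\begin{proof}
Let $\phi^2$, $\phi>0$, be the volume of the fibres of $G\to M$. The map $f\mapsto u=\phi f$ is a unitary map $L^2(G)^H\to L^2(M)$. It takes the Dirichlet form of $G$ to
\begin{gather*}
\int_M|{\rm d}f|^2\phi^2=\int_M\big(|{\rm d}u|^2-\phi^{-1}(\Delta\phi)|u|^2\big).
\end{gather*}
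The potential $\phi^{-1}\Delta\phi$ is bounded, and it vanishes for $G/K$. It remains to apply the min-max principle.
\end{proof}

\begin{Definition}
The \emph{momentum cone} of $M=G\bq H$ is the set $\mathcal C$ of all $\mu\in\mathfrak t_+$ conjugate to $vg^{-1}$ for some horizontal vector $v\in T_gG$, $g\in G$. We put $\mathfrak a=\operatorname{Span}\mathcal C$ and call $r=\dim\mathfrak a$ the \emph{rank} of the biquotient. Clearly $r\ge1$.
\end{Definition}

The link between $\mathcal C$ and the spectrum is provided by the following result, see \cite{heck} and \cite[Sections~4 and~7]{sj}.

\begin{Theorem}\label{branch}
Let $H$ be a closed subgroup of a compact connected Lie group $\widehat G$. The highest weights of the irreducible $\widehat G$-modules having a nonzero $H$-fixed vector form a finitely generated monoid. The convex cone generated by it consists of those points of the Weyl chamber whose adjoint orbits meet~$\mathfrak h^\perp$.
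\end{Theorem}

\begin{Lemma}\label{span}
The set $\mathcal C$ is the convex cone generated by $S$. In particular, $S$ spans $\mathfrak a$, and $\Lambda\cap\mathfrak a$ is a lattice of rank $r$.
\end{Lemma}

\begin{proof}
For $v\in T_gG$ put $X=vg^{-1}$ and $Y=g^{-1}v$. The pairs $(X,Y)$ so obtained are exactly the pairs of conjugate elements of $\mathfrak g$, and $v$ is horizontal if and only if $(X,-Y)\in\mathfrak h^\perp$. Let $\mu^*\in\mathfrak t_+$ be conjugate to $-\mu$. Then $\mu\in\mathcal C$ if and only if the $G\times G$-orbit of $(\mu,\mu^*)$ meets $\mathfrak h^\perp$. By Theorem~\ref{branch} for $\widehat G=G\times G$, the set $\mathcal C$ is a rational linear section of a rational polyhedral cone and contains $S$. It is generated by its rational points, and each of them has a positive multiple in~$S$.
\end{proof}

\begin{Definition}
We call the biquotient \emph{rational} if for some $\gamma>0$ all scalar products of elements of $\Lambda\cap\mathfrak a$ belong to $\gamma\Z$, and \emph{irrational} otherwise.
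\end{Definition}

\begin{Remark}
An $\operatorname{Ad}$-invariant polynomial $f$ on $\mathfrak g$ defines an integral $v\mapsto f(vg^{-1})$ of the geodesic flow of $M$. Such polynomials separate the points of $\mathfrak t_+$, so $r$ is the number of independent integrals of this kind. They appear in the proof of noncommutative integrability of these flows by Bolsinov and Jovanovi\'c \cite{bj}.
\end{Remark}

For $M=G/K$ the cone $\mathcal C$ consists of the dominant elements conjugate to elements of $\mathfrak k^\perp$. As a subset of $\mathfrak t^*$ it does not depend on the scalar product.

\begin{Example}\label{ex1}
If $G/K$ is symmetric, every element of $\mathfrak k^\perp$ is conjugate to an element of a fixed maximal abelian subspace of $\mathfrak k^\perp$. Hence $r$ is the usual rank. If $G$ is semisimple and $K$ is a maximal torus, every orbit meets $\mathfrak k^\perp$ by Kostant's convexity theorem, and $r=\operatorname{rank}G$.
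\end{Example}

\begin{Example}\label{ex2}
Let $2p\le N$. For ${\rm U}(N)/{\rm U}(N-p)$ the annihilator of $\mathfrak k$ consists of the Hermitian matrices with a zero diagonal block of size $N-p$. These have at most $p$ positive and at most $p$ negative eigenvalues. Every such spectrum is realized by $p$ blocks $\left[\begin{smallmatrix}a&b\\ b&0\end{smallmatrix}\right]$, so $r=2p$. In the same way $r=p$ for ${\rm SO}(N)/{\rm SO}(N-p)$.
\end{Example}

\section{Multiplicities and lattice models of the spectrum}\label{s.model}

\begin{Definition}
An \emph{orthant form} in $k\ge0$ variables is a real polynomial $q=Q+\ell+q(0)$ on $\R^k$, where $\ell$ is linear and $Q$ is a positive semidefinite quadratic form which is positive on $\R_+^k\setminus\{0\}$. The \emph{rank} of $q$ is the rank of $Q$. We put
\begin{gather*}
\nu_q=\sum_{x\in\N^k}\delta_{q(x)},\qquad N_q(\lambda)=\#\big\{x\in\N^k\,|\,q(x)\le\lambda^2\big\}.
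\end{gather*}
\end{Definition}

\begin{Definition}
A closed Riemannian manifold of dimension $n$ has a \emph{lattice model of rank $r$} if there are numbers $E_j=\lambda_j^2+O(1)$ and finitely many orthant forms $q_i$, of rank $s_i$ in $k_i$ variables, such that
\begin{gather}\label{eq.model}
\sum_j\delta_{E_j}=\sum_i\pm\nu_{q_i},\qquad k_i\le n,\qquad k_i-s_i\le n-r.
\end{gather}
\end{Definition}

\begin{Lemma}\label{domain}
For a normal biquotient there is a finitely generated $\Lambda$-graded commutative $\C$-algebra $\mathcal R$ without zero divisors such that $\dim\mathcal R_\mu=m(\mu)$, where $m=0$ outside $\Lambda_+$. Moreover,
\begin{gather}\label{eq.mult}
m(\mu)\le C(1+|\mu|)^{n-r}.
\end{gather}
\end{Lemma}

\begin{proof}
The sum of all irreducible $G\times G$-modules, each taken once, is the algebra of regular functions on the quotient of $G^c\times G^c$ by a maximal unipotent subgroup; here $G^c$ is the complexification of $G$ (see \cite{gro}). It is an integral domain graded by highest weights, and the product of two components is the whole component of the sum of the weights. Since the monoid $\Lambda_+$ is finitely generated, so is the subalgebra $\bigoplus_\mu V_\mu\boxtimes V_\mu^*$. Let $\mathcal R$ be its algebra of $H$-invariants. It is finitely generated because $H$ is compact.

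By Lemma~\ref{span} there are linearly independent $\xi_1,\dots,\xi_r\in S$. Multiplication by a nonzero element of $\mathcal R$ is injective, so $m(\mu)\le m(\mu+\sum a_i\xi_i)$ for all $a\in\N^r$. We sum this over $0\le a_i\le1+|\mu|$. By Lemma~\ref{spec} and the leading term of Weyl's law,
\begin{gather*}
(1+|\mu|)^r\,m(\mu)\le\#\big\{j\,|\,E_j\le C(1+|\mu|)^2\big\}\le C'(1+|\mu|)^n.\qedhere
\end{gather*}
\end{proof}

The proof of the next theorem uses a Stanley decomposition of $\mathcal R$, cf.\ \cite{sw}.

\begin{Theorem}\label{model}
A normal biquotient of rank $r$ has a lattice model of rank $r$ with the numbers $E_j$ of Lemma~{\rm\ref{spec}}. Each form of this model is $q(x)=\kappa(\mu_0+Ax)$, where $\mu_0\in S$ and the linear map $A$ takes $\Z^k$ into $\Lambda\cap\mathfrak a$.
\end{Theorem}

\begin{proof}
Write $\mathcal R=\C[z_1,\dots,z_d]/J$ with homogeneous generators $z_i$ and fix a monomial order. The monomials outside the initial ideal of $J$ form a homogeneous basis of $\mathcal R$. Let $D$ exceed all exponents in a finite set of monomials generating the initial ideal. Whether $z^a$ belongs to this ideal depends only on the vector $(\min(a_i,D))_i$. Hence the set of exponents of our basis is a finite disjoint union of sets $b+\N^I$, $I\subset\{1,\dots,d\}$.

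Consider one such set and put $k=|I|$. The weight of the monomial $z^{b+x}$ has the form $\mu_0+Ax$ described in the statement. Put $q(x)=\kappa(\mu_0+Ax)$, so that $Q(x)=|Ax|^2$. The sum of all the measures $\nu_q$ is $\sum_j\delta_{E_j}$.

The kernel of $A$ is rational. If it met $\R_+^k\setminus\{0\}$, it would contain infinitely many points of $\N^k$, and $m(\mu_0)$ would be infinite. Thus $q$ is an orthant form of rank $s=\operatorname{rank}A\le r$.

For a large integer $L$, the $L^k$ points of $\{1,\dots,L\}^k$ give at most $CL^s$ different weights, all of length $O(L)$. One of them has multiplicity at least $cL^{k-s}$. Now \eqref{eq.mult} gives $k-s\le n-r$, and therefore also $k\le n$.
\end{proof}

\begin{Lemma}\label{zoll}
A Zoll manifold, i.e., a closed manifold all of whose geodesics are periodic with the same least period, has a lattice model of rank $1$. If two manifolds have lattice models of ranks $r$ and $r'$, their product has a lattice model of rank $r+r'$.
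\end{Lemma}

\begin{proof}
By \cite{cdv,wein} the eigenvalues of an $n$-dimensional Zoll manifold form clusters $\omega^2(l+b)^2+O(1)$, $l\in\N$, with constants $\omega>0$ and $b$. For large $l$ the size $d_l$ of the $l$-th cluster is a polynomial in $l$ of degree $n-1$. Hence $\sum d_lz^l=(1-z)^{-n}\sum p_iz^i$ with finitely many integers $p_i$. The required model is $\sum p_i\nu_{q_i}$, where $q_i(x)=\omega^2(x_1+\dots+x_n+i+b)^2$.

On a product the eigenvalues add. The convolution $\nu_q*\nu_{q'}$ is the measure of the orthant form $q(x)+q'(x')$, and the inequalities in \eqref{eq.model} add as well.
\end{proof}

\section{Lattice points of an orthant below a quadric}\label{s.lattice}

In this section $q$ is an orthant form of rank $s$ in $k\ge1$ variables. We shall use the Euler--Maclaurin formula in each variable: for $f\in C_c^\infty(\R^k)$ supported in a fixed cube,
\begin{gather}\label{eq.em}
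\lambda^{-k}\sum_{x\in\N^k}f(x/\lambda)=\sum_{j=0}^2\lambda^{-j}\mathcal L_j(f)+O\big(\lambda^{-3}\|f\|_{C^{3k}}\big),
\end{gather}
where $\mathcal L_j(f)$ is a linear combination of integrals of derivatives of $f$ over faces of $\R_+^k$, the orthant itself included.

The set $\Sigma=\{y\in\R_+^k\,|\,Q(y)=1\}$ is compact. Since $\sum y_i\partial_iQ=2$ on $\Sigma$, at each of its points there is an index $i$ such that
\begin{gather}\label{eq.box}
y_i>0,\qquad\partial_iQ(y)>0.
\end{gather}
Cover $\Sigma$ by finitely many small open boxes such that on the closure of each of them \eqref{eq.box} holds for one $i$. By the implicit function theorem we may assume that in such a box, for large $\lambda$, the inequality $q(\lambda y)\le\lambda^2$ reads $y_i\le F(\hat y,1/\lambda)$. Here $\hat y$ denotes the other coordinates, and $F$ is smooth up to $1/\lambda=0$.

Choose nonnegative smooth functions $W_a$ with compact supports in these boxes, whose sum $W$ equals $1$ near $\Sigma$. On the orthant the function $(1-W)\mathbf 1_{\{Q<1\}}$ is the restriction of some $f_0\in C_c^\infty(\R^k)$, and for large $\lambda$
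\begin{gather}\label{eq.split}
N_q(\lambda)=\sum_{x\in\N^k}f_0(x/\lambda)+\sum_{x\in\N^k}W(x/\lambda)\,\mathbf 1_{[-\lambda^2,\lambda^2]}(q(x)).
\end{gather}
The first sum is expanded by \eqref{eq.em}, so only the second has to be studied.

\begin{Lemma}\label{low}
There are constants $a_0$, $a_1$ such that $N_q(\lambda)-a_0\lambda^k-a_1\lambda^{k-1}$ is $O(\lambda^{k-1})$ for every $s$ and is $O(\lambda^{k-4/3})$ for $s\ge2$.
\end{Lemma}

\begin{proof}
Consider one function $W_a$ and its index $i$. Put $f(\hat x)=\lambda F(\hat x/\lambda,1/\lambda)$ and $\psi(u)=u-\lfloor u\rfloor-\frac12$. Euler's summation formula gives
\begin{gather*}
\sum_{x_i\le f(\hat x)}W_a(x/\lambda)=\int_{-\infty}^{f(\hat x)}W_a(x/\lambda)\,{\rm d}x_i-\psi(f(\hat x))\,W_a(x/\lambda)\big|_{x_i=f(\hat x)}+O\big(\lambda^{-1}\big).
\end{gather*}
The integral is $\lambda$ times a smooth function of $(\hat x/\lambda,1/\lambda)$, compactly supported in the first argument. By \eqref{eq.em} its sum over $\hat x\in\N^{k-1}$ is $a\lambda^k+a'\lambda^{k-1}+O(\lambda^{k-2})$. The error terms add up to $O(\lambda^{k-2})$, and the terms with $\psi$ to $O(\lambda^{k-1})$.

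Let $s\ge2$. As $Q$ is semidefinite and $\partial_iQ\not\equiv0$, there is $j\ne i$ such that $Q$ is positive definite on the coordinate plane $(y_i,y_j)$. The sections of $\{Q=1\}$ by parallel planes through the points of our box are ellipses. Therefore $\partial_j^2F(\hat y,0)\neq0$, and $|\partial_j^2f|\asymp\lambda^{-1}$. Van der Corput's theorem \cite[Chapter~2]{kr} states that $\sum_{u\in I\cap\Z}\psi(f(u))=O(|I|\,\omega^{1/3}+\omega^{-1/2})$ if $|f''|\asymp\omega\le1$ on the interval $I$. By partial summation the sum of the terms with $\psi$ over $x_j$ is $O(\lambda^{2/3})$. The remaining variables take $O(\lambda^{k-2})$ values.
\end{proof}

For higher ranks we use the exponential sum
\begin{gather*}
\theta(t)=\sum_{x\in\N^k}W(x/\lambda)\,e(tq(x)).
\end{gather*}

\begin{Lemma}\label{major}
There are constants $a_0$, $a_1$, $a_2$ and $c_0>0$ such that, uniformly in $\tau\ge1$,
\begin{gather}\label{eq.major}
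\Big|N_q(\lambda)-\sum_{j=0}^2a_j\lambda^{k-j}\Big|\le C\left(\lambda^{k-5/2}+\frac{\lambda^{k-2}}{\tau}+\int_{c_0/\lambda}^{\tau}|\theta(t)|\,\frac{{\rm d}t}{t}\right).
\end{gather}
\end{Lemma}

\begin{proof}
Choose $c_0$ so that $|t\nabla q(x)|\le\frac12$ whenever $|t|\le c_0/\lambda$ and $x/\lambda\in\operatorname{supp}W$. In the part of $\theta$ corresponding to $W_a$ the variable $x_i$ may run over all of $\Z$, and $\partial_iq\asymp\lambda$, both by \eqref{eq.box}. Apply Poisson summation in $x_i$. The $x_i$-derivative of the phase $tq(x)-lx_i$ has size $\lambda|t|$ for $l=0$ and size at least $|l|/2$ for $l\ne0$. Integration by parts gives, for every~$L$,
\begin{gather}\label{eq.decay}
|\theta(t)|\le C_L\lambda^k\big(1+\lambda^2|t|\big)^{-L},\qquad|t|\le c_0/\lambda.
\end{gather}

Put $t=u/\lambda^2$. Expand the function $W(y)\,e\big(uQ(y)+u\ell(y)/\lambda+uq(0)/\lambda^2\big)$ by Taylor's formula in $1/\lambda$ and apply \eqref{eq.em}:
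\begin{gather}\label{eq.exp}
\theta\big(u/\lambda^2\big)=\sum_{j=0}^2\lambda^{k-j}g_j(u)+O\big(\lambda^{k-3}(1+|u|)^{3k+3}\big).
\end{gather}
Here $g_j(u)$ is a finite sum of integrals over faces of functions $u^l\varphi(y)e(uQ(y))$, with each $\varphi$ supported in one of our boxes. By \eqref{eq.box} we can integrate by parts in $y_i$ without boundary terms, so the $g_j$ decrease rapidly.

Let $I=[-\lambda^2,\lambda^2]$. There are continuous functions $\Phi^-\le\mathbf 1_I\le\Phi^+$ with Fourier transforms supported in $[-\tau,\tau]$ and with $\|\Phi^\pm-\mathbf 1_I\|_{L^1}=1/\tau$ (Selberg's functions, see \cite{va}). The second sum in \eqref{eq.split} lies between the two numbers $\int\widehat{\Phi^\pm}(t)\theta(t)\,{\rm d}t$. We have $|\widehat{\Phi^\pm}-\widehat{\mathbf 1_I}|\le1/\tau$, and so $|\widehat{\Phi^\pm}(t)|\le2/|t|$. Hence the range $|t|\ge c_0/\lambda$ contributes the last term of \eqref{eq.major}.

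In the range $|t|\le c_0/\lambda$ we replace $\widehat{\Phi^\pm}$ by $\widehat{\mathbf 1_I}$. By \eqref{eq.decay} the error is $O(\lambda^{k-2}/\tau)$. What remains is
\begin{gather*}
\int_{|u|\le c_0\lambda}\frac{\sin2\pi u}{\pi u}\,\theta\big(u/\lambda^2\big)\,{\rm d}u.
\end{gather*}
We use \eqref{eq.exp} for $|u|\le\lambda^{1/(6k+8)}$ and \eqref{eq.decay} for larger $|u|$. The result is a linear combination of $\lambda^k$, $\lambda^{k-1}$, $\lambda^{k-2}$ with constant coefficients, plus $O(\lambda^{k-5/2})$.
\end{proof}

The Hessian of $Q$ has a nonsingular principal submatrix $B$ of size $s$. Fix one and write $x=(x',x'')$, where $x'$ consists of the corresponding $s$ variables. For a lattice $\Gamma\subset\R^{2s}$ let $\alpha(\Gamma)$ be the number of its points in the closed unit ball. Any set of diameter $1$ contains at most $\alpha(\Gamma)$ points of $\Gamma$. In particular, a linear map which is bounded together with its inverse changes $\alpha$ by a bounded factor. Let ${\rm SL}(2,\R)$ act on $\R^{2s}=\R^2\otimes\R^s$ through the first factor, and put
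\begin{gather*}
d_\lambda=\begin{bmatrix}\lambda&0\\0&\lambda^{-1}\end{bmatrix},\qquad u_t=\begin{bmatrix}1&-t\\0&1\end{bmatrix},\qquad\Gamma_0=\Z^s\times B\Z^s,\qquad
\Psi(t)=\big(\lambda^{-s}\alpha(d_\lambda u_t\Gamma_0)\big)^{1/2}.
\end{gather*}
The lattice $d_\lambda u_t\Gamma_0$ consists of the vectors $(\lambda(l-tBh),Bh/\lambda)$, $l,h\in\Z^s$. For $\lambda>2$ each $h$ gives at most one of them in the unit ball, so $\lambda^{-s/2}\le\Psi\le C$.

The next lemma shows that the faces of the orthant cost only a logarithm of $\Psi$, rather than a logarithm of $\lambda$.

\begin{Lemma}\label{weyl}
For all $t$ we have $|\theta(t)|\le C\lambda^k\,\Psi(t)\log^s\big(2+\Psi(t)^{-1}\big)$.
\end{Lemma}

\begin{proof}
Fix $x''$ and, for $\xi\in\R^s$, put $\sigma(\xi)=\sum_{x'\in\Z^s}W(x/\lambda)\,e(tq(x)+\xi\cdot x')$. The difference $q(x'+h,x'')-q(x',x'')$ is $Bh\cdot x'$ plus a term independent of $x'$. Squaring and applying Poisson summation in $x'$, we get
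\begin{gather*}
|\sigma(\xi)|^2\le C\lambda^s\sum_{|h|\le C\lambda}\ \sum_{l\in\Z^s}(1+\lambda|l-tBh|)^{-2s-1}\le C'\lambda^s\sum_{v\in d_\lambda u_t\Gamma_0}(1+|v|)^{-2s-1}.
\end{gather*}
Covering $\R^{2s}$ by cubes of diameter $1$ gives $|\sigma(\xi)|\le C\lambda^s\Psi(t)$, uniformly in $\xi$ and $x''$.

Let $\operatorname{supp}W\subset[-D,D]^k$ and $\eta=\min(1,\Psi(t))$. Let $\chi$ be the continuous function equal to $1$ on $[0,D]$, to $0$ outside $(-\eta,D+1)$, and linear on the two remaining intervals. Then $|\widehat\chi(u)|\le C\min(1,|u|^{-1},\eta^{-1}u^{-2})$, so $\|\widehat\chi\|_{L^1}\le C\log(2/\eta)$.

Replace the condition $x'\in\N^s$ in the definition of $\theta$ by the weight $\prod_{i=1}^s\chi(x_i'/\lambda)$. This affects only points with $-\eta\lambda<x_i'<0$ for some $i$, and there are $O(\eta\lambda^s)$ such points in the support. By Fourier inversion the weighted sum over $x'$ is at most $\|\widehat\chi\|_{L^1}^s\sup|\sigma|$. It remains to sum over the $O(\lambda^{k-s})$ values of $x''$.
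\end{proof}

We now need the following mean value theorem \cite[Section~5]{bghm}.

\begin{Theorem}\label{gm}
For $\beta>2/s$ there is a constant $C$ such that, for every $g\in{\rm SL}(2,\R)$ and every lattice $\Gamma\subset\R^{2s}$ of covolume $1$,
\begin{gather*}
\int_{{\rm SO}(2)}\alpha(go\Gamma)^\beta\,{\rm d}o\le C\,\alpha(\Gamma)^\beta\,\|g\|^{\beta s-2}.
\end{gather*}
\end{Theorem}

In \cite{bghm} this is stated for the supremum of the reciprocal covolumes of the sublattices of $\Gamma$ of all ranks. That function is comparable to our $\alpha$ by Minkowski's second theorem. By scaling, the theorem holds for lattices of any fixed covolume.

\begin{Lemma}\label{mean}
Fix $\beta>2/s$ and $T_0\ge1$. Then for $c_0/\lambda\le T\le T_0$
\begin{gather*}
\int_T^{2T}\Psi(t)^{2\beta}\,\frac{{\rm d}t}{t}\le C\lambda^{-2}\,T^{\beta s-2}.
\end{gather*}
\end{Lemma}

\begin{proof}
Cover $[T,2T]$ by $O(1/T)$ intervals $[t_0,t_0+T^2]$ with $t_0\in[T,2T]$. For $t=t_0+T^2v$, $0\le v\le1$, we have
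\begin{gather*}
d_\lambda u_t\Gamma_0=d_{\lambda T}u_v\Gamma,\qquad\Gamma=d_{1/T}u_{t_0}\Gamma_0=\big\{\big((l-t_0Bh)/T,\ TBh\big)\,|\,l,h\in\Z^s\big\}.
\end{gather*}
The nonzero vectors of $\Gamma$ have length bounded below. Indeed, if $l=0$, the first component has length at least $|Bh|$. If $l\ne0$ and $|t_0Bh|\le\frac12$, it has length at least $1/(2T_0)$. If $|t_0Bh|>\frac12$, the second component has length at least $\frac14$. Thus $\alpha(\Gamma)\le C$.

Write $u_v=b_vo_v$, where $o_v$ is the rotation by $\arctan v$ and $b_v$ is lower triangular. Since $\lambda T\ge c_0$, the matrices $d_{\lambda T}b_vd_{\lambda T}^{-1}$ and their inverses are bounded. Theorem~\ref{gm} gives
\begin{gather*}
\int_0^1\alpha(d_{\lambda T}u_v\Gamma)^\beta\,{\rm d}v\le C(\lambda T)^{\beta s-2}.
\end{gather*}
Each interval therefore contributes at most $CT\lambda^{-\beta s}(\lambda T)^{\beta s-2}$, and the lemma follows.
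\end{proof}

\begin{Lemma}\label{irr}
If $B$ is not a real multiple of a rational matrix, then $\Psi\to0$ as $\lambda\to\infty$, uniformly on compact subsets of $(0,\infty)$.
\end{Lemma}

\begin{proof}
Otherwise $\Psi(t_\lambda)^2\ge\eta>0$ along a sequence $\lambda\to\infty$ with $t_\lambda\to t>0$. Then there are at least $\eta\lambda^s$ vectors $h\in\Z^s$ with $|h|\le C\lambda$ and $\operatorname{dist}(t_\lambda Bh,\Z^s)\le1/\lambda$. For each basis vector $e_i$, some line parallel to $e_i$ contains at least $c\eta\lambda$ of them. So two of them differ by $p_ie_i$ with $1\le p_i\le C/\eta$, and $\operatorname{dist}(t_\lambda p_iBe_i,\Z^s)\le2/\lambda$. Along a subsequence the integers $p_i$ are constant. In the limit $tp_iBe_i\in\Z^s$ for all $i$, so $tB$ is rational, a contradiction.
\end{proof}

\begin{Definition}
A number $\delta\ge0$ is \emph{admissible for the rank $s$} if
\begin{gather*}
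\delta=0\ \ (s=1),\qquad\delta\le\tfrac13\ \ (s=2),\qquad\delta<\tfrac s2-1\ \ (s=3,4),\qquad\delta\le1\ \ (s\ge5).
\end{gather*}
\end{Definition}

A number admissible for some rank is admissible for all higher ranks.

\begin{Theorem}\label{lattice}
Let $q$ be an orthant form of rank $s$ in $k\ge1$ variables. Then, with suitable constants~$a_j$:
\begin{enumerate}
\item[$1)$] $N_q(\lambda)=a_0\lambda^k+a_1\lambda^{k-1}+O(\lambda^{k-1-\delta})$ for every $\delta$ admissible for $s$;
\item[$2)$] if $s\ge5$ and $B$ is not a real multiple of a rational matrix, then
\begin{gather*}
N_q(\lambda)=a_0\lambda^k+a_1\lambda^{k-1}+a_2\lambda^{k-2}+o\big(\lambda^{k-2}\big).
\end{gather*}
\end{enumerate}
\end{Theorem}

\begin{proof}
For $s\le2$ item~1 is Lemma~\ref{low}. For $s\ge3$ we estimate the integral in \eqref{eq.major}.

Let $s=3$ or $4$. Lemma~\ref{weyl} gives $|\theta|\le C\lambda^k\Psi\log^s\lambda$. If $\beta>2/s$, then $2\beta>1$. By H\"older's inequality and Lemma~\ref{mean}, $\int_T^{2T}\Psi\,{\rm d}t/t\le C\lambda^{-1/\beta}$ for $c_0/\lambda\le T\le1$. There are $O(\log\lambda)$ dyadic intervals, and $1/\beta$ can be taken arbitrarily close to $s/2$. Item~1 follows from \eqref{eq.major} with $\tau=1$.

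Let $s\ge5$. As $\Psi$ is bounded, Lemma~\ref{weyl} gives $|\theta|\le C\lambda^k\Psi^{19/20}\le C'\lambda^k\Psi^{9/10}$. Apply Lemma~\ref{mean} with $\beta=9/20$, for which $\beta s-2\ge\frac14$. Summing over dyadic intervals we obtain
\begin{gather}\label{eq.small}
\int_{c_0/\lambda}^{\tau_0}|\theta(t)|\,\frac{{\rm d}t}{t}\le C\tau_0^{1/4}\lambda^{k-2},\qquad c_0/\lambda\le\tau_0\le1.
\end{gather}
With $\tau=\tau_0=1$ this proves item~1.

For item~2 fix $0<\tau_0<1<\tau$. By Lemmas~\ref{mean} and~\ref{irr},
\begin{gather*}
\int_{\tau_0}^\tau|\theta|\,\frac{{\rm d}t}t\le C\lambda^k\sup_{[\tau_0,\tau]}\Psi^{1/20}\int_{\tau_0}^\tau\Psi^{9/10}\,\frac{{\rm d}t}t=o\big(\lambda^{k-2}\big).
\end{gather*}
In view of \eqref{eq.small}, the upper limit of the left-hand side of \eqref{eq.major} divided by $\lambda^{k-2}$ is at most $C\big(\tau^{-1}+\tau_0^{1/4}\big)$, where $C$ does not depend on $\tau$ and $\tau_0$. Let $\tau\to\infty$ and $\tau_0\to0$.
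\end{proof}

\section{The order of the remainder in terms of the rank}\label{s.main}

We can now prove the main result. Recall \cite{bgm} that on a closed manifold of dimension $n$
\begin{gather}\label{eq.heat}
\int_0^\infty2t\lambda\exp\big({-}t\lambda^2\big)N_M(\lambda)\,{\rm d}\lambda=(4\pi t)^{-n/2}\left(\operatorname{vol}M+\frac t6\int_M\operatorname{scal}+O\big(t^2\big)\right),\qquad t\to0^+.
\end{gather}
The integral transform on the left takes $\lambda^a$, $a>-2$, to $\Gamma(a/2+1)\,t^{-a/2}$. Put
\begin{gather*}
c_M=\frac{1}{6(4\pi)^{n/2}\,\Gamma(n/2)}\int_M\operatorname{scal}.
\end{gather*}

\begin{Lemma}\label{upper}
If $M$ has a lattice model of rank $r$, then $R_M(\lambda)=O(\lambda^{n-1-\delta})$ for every $\delta$ admissible for~$r$.
\end{Lemma}

\begin{proof}
We may assume $\delta>0$. Apply Theorem~\ref{lattice}(1) to the forms in \eqref{eq.model}. Those with $k_i=n$ have rank at least $r$. Those with $k_i=n-1$ contribute $a\lambda^{n-1}+O(\lambda^{n-2})$, and the others contribute $O(\lambda^{n-2})$. Hence
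\begin{gather*}
\#\big\{j\,|\,E_j\le\lambda^2\big\}=b_0\lambda^n+b_1\lambda^{n-1}+O\big(\lambda^{n-1-\delta}\big).
\end{gather*}
Replacing $\lambda^2$ by $\lambda^2\pm C$ changes the main terms by $O(\lambda^{n-2})$, so the same formula holds for $N_M(\lambda)$. Comparison with \eqref{eq.heat} shows that $b_0$ is the Weyl constant and that $b_1=0$.
\end{proof}

\begin{Theorem}\label{main}
Let $M$ be a normal biquotient of dimension $n$ and rank $r$. Then:
\begin{enumerate}
\item[$1)$] $R_M(\lambda)=O(\lambda^{n-1-\delta})$ for every $\delta$ admissible for $r$; in particular, $R_M(\lambda)=O(\lambda^{n-2})$ if $r\ge5$;
\item[$2)$] if $r=1$, then $R_M(\lambda)$ is not $o(\lambda^{n-1})$;
\item[$3)$] if $M$ is not flat, then $\limsup_{\lambda\to\infty}\lambda^{2-n}R_M(\lambda)\ge c_M>0$;
\item[$4)$] if $M=G/K$ is a normal homogeneous space and $r\ge5$, then $\lambda^{2-n}R_M(\lambda)$ has a limit if and only if $M$ is irrational, and in this case
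\begin{gather}\label{eq.two}
N_M(\lambda)=\frac{\operatorname{vol}M}{(4\pi)^{n/2}\,\Gamma(n/2+1)}\,\lambda^n+c_M\lambda^{n-2}+o\big(\lambda^{n-2}\big).
\end{gather}
\end{enumerate}
\end{Theorem}

\begin{proof}
Item~1 follows from Theorem~\ref{model} and Lemma~\ref{upper}.

At least $c\lambda^n$ of the numbers $E_j$ lie in $[\lambda^2,4\lambda^2]$. If $r=1$, they take only $O(\lambda)$ distinct values. By Lemma~\ref{spec}, some interval of length $O(1/\lambda)$ then contains at least $c\lambda^{n-1}$ of the $\lambda_j\asymp\lambda$. On this interval the Weyl term changes by $O(\lambda^{n-2})$. This proves item~2.

By O'Neill's formula $M$ has nonnegative sectional curvature, so $c_M>0$ unless $M$ is flat. If $R_M(\lambda)\le b\lambda^{n-2}$ for all large $\lambda$, then \eqref{eq.heat} gives $c_M\le b$. This proves item~3.

Let $M=G/K$ and $r\ge5$. By Lemma~\ref{spec} and Theorem~\ref{model}, $N_M$ is exactly the sum of the functions $N_q$ of the model. Assume that $M$ is irrational. For a form in $n$ variables, $B$ is twice the Gram matrix of $r$ independent elements of $\Lambda\cap\mathfrak a$. It is not proportional to a rational matrix, so Theorem~\ref{lattice}(2) applies. A form in $n-1$ variables has rank at least $r-1\ge2$ by \eqref{eq.model}, so by Lemma~\ref{low} it contributes $a\lambda^{n-1}+a'\lambda^{n-2}+O(\lambda^{n-7/3})$. Each of the other forms contributes $a\lambda^{n-2}+O(\lambda^{n-3})$. Hence
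\begin{gather*}
N_M(\lambda)=b_0\lambda^n+b_1\lambda^{n-1}+b_2\lambda^{n-2}+o\big(\lambda^{n-2}\big).
\end{gather*}
Formula \eqref{eq.heat} determines the coefficients, and we get \eqref{eq.two}.

Assume that $M$ is rational. By Lemma~\ref{rho} below, all eigenvalues $\kappa(\mu)=\langle\mu,\mu+\zeta\rangle$, $\mu\in S$, belong to $\gamma\Z$. Those in $[\lambda^2,4\lambda^2]$ thus take $O(\lambda^2)$ distinct values, and one of them has multiplicity at least $c\lambda^{n-2}$. So $\lambda^{2-n}R_M(\lambda)$ has arbitrarily remote jumps of size bounded below, and it has no limit.
\end{proof}

\begin{Lemma}\label{rho}
For a normal homogeneous space there is $\zeta\in\Lambda\cap\mathfrak a$ such that $\langle\mu,2\rho\rangle=\langle\mu,\zeta\rangle$ for all $\mu\in\mathfrak a$.
\end{Lemma}

\begin{proof}
The set $S$ consists of the highest weights of the algebra of regular functions on the affine variety $X=G^c/K^c$. We use the local structure theorem \cite[Section~4]{tim}. It provides a standard parabolic subgroup $LP_u\subset G^c$, with Levi factor $L$ and unipotent radical $P_u$, and a locally closed $L$-stable subvariety $Z\subset X$, such that $P_u\times Z\to X$ is an open embedding and $[L,L]$ acts trivially on $Z$.

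Restriction to $Z$ identifies the rational eigenfunctions of the Borel subgroup on $X$ with those of the maximal torus on $Z$. On an affine variety every rational eigenfunction of the Borel subgroup is a quotient of regular ones, so their weights span $\mathfrak a$. Consequently the roots of $L$ are orthogonal to $\mathfrak a$, and the subtorus $T_0$ with Lie algebra $\mathfrak t\cap\mathfrak a^\perp$ fixes $Z$ pointwise.

Let $\zeta$ be the sum of the roots of $P_u$. Then $2\rho-\zeta$ is a sum of roots of $L$ and is orthogonal to $\mathfrak a$. At a point $z\in Z$ the torus $T_0$ acts on $T_zX=\mathfrak p_u\oplus T_zZ$ with determinant character $\zeta$. But the isotropy representation of $X$ is orthogonal and $T_0$ is connected. Hence $\zeta$ vanishes on $\mathfrak t\cap\mathfrak a^\perp$, that is, $\zeta\in\mathfrak a$.
\end{proof}

\section{Applications: symmetric spaces, Stiefel manifolds and products}\label{s.appl}

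We say that the remainder has \emph{exact order} $\lambda^{n-2}$ if it is $O(\lambda^{n-2})$ but not $o(\lambda^{n-2})$.

\begin{Theorem}\label{appl}
The Weyl remainder has exact order $\lambda^{n-2}$ on the following spaces:
\begin{enumerate}
\item[$(a)$] symmetric spaces of compact type and rank at least $5$;
\item[$(b)$] full flag manifolds of compact semisimple groups of rank at least $5$;
\item[$(c)$] ${\rm SO}(N)/{\rm SO}(N-p)$, $5\le p\le N/2$;
\item[$(d)$] ${\rm U}(N)/{\rm U}(N-p)$, $3\le p\le N/2$,
\end{enumerate}
where in $(b)$--$(d)$ the metric is any normal one. In case $(a)$ formula \eqref{eq.two} holds if and only if two irreducible factors of the universal cover have Einstein constants with irrational ratio. In case $(d)$ write the scalar product on weights, up to a factor, as $\sum\mu_i^2+b\big(\sum\mu_i\big)^2$, $b>-1/N$. Then \eqref{eq.two} holds if and only if $b$ is irrational.
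\end{Theorem}

\begin{proof}
These spaces have finite fundamental groups, so they are not flat. Their ranks are at least $5$ by Examples~\ref{ex1} and~\ref{ex2}. By Theorem~\ref{main} it remains to decide when they are rational.

In case (a), the metric on an irreducible factor with Einstein constant $\epsilon_i$ is induced by $-(2\epsilon_i)^{-1}$ times the Killing form. The dual of the Killing form is rational on weights. So, on a sublattice of finite index in $\Lambda\cap\mathfrak a$, the scalar product is an orthogonal sum of nonzero rational forms multiplied by the $\epsilon_i$. In case (d) the Gram matrix of $\Lambda\cap\mathfrak a$ has $1+b$ on the diagonal and $b$ elsewhere.
\end{proof}

The next theorem proves both predictions of Iosevich and Wyman \cite{iw} for a class of products which includes those of \cite{im,iw,wang}. No commensurability of the scales of the factors is required.

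\begin{Theorem}\label{prod}
Let $M=M_1\times\dots\times M_p\times X$ have dimension $n$. Assume that each $M_i$ is a normal biquotient or a Zoll manifold, of positive dimension, and that $X$ is any closed Riemannian manifold, possibly a point. Let $r\ge p$ be the sum of the ranks of the $M_i$, a Zoll manifold being given rank $1$. Then $R_M(\lambda)=O(\lambda^{n-1-\delta})$ for every $\delta$ admissible for $r$. In particular,
\begin{gather*}
R_M(\lambda)=O\big(\lambda^{n-4/3}\big)\quad\text{for }p\ge2,\qquad R_M(\lambda)=O\big(\lambda^{n-2}\big)\quad\text{for }p\ge5.
\end{gather*}
\end{Theorem}

\begin{proof}
By Theorem~\ref{model} and Lemma~\ref{zoll}, the manifold $Y=M_1\times\dots\times M_p$ has a lattice model of rank $r$. Lemma~\ref{upper} gives $R_Y(\lambda)=O(\lambda^{\dim Y-1-\delta})$. By \cite[Theorem~1.2]{hst}, such a bound with $0<\delta\le1$ passes, with the same $\delta$, to the product of $Y$ with any closed manifold.
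\end{proof}

\section{Concluding remarks}\label{s.concl}

The restriction $r\ge5$ in the bound $O(\lambda^{n-2})$ cannot be relaxed. On the square torus of dimension $4$, Jacobi's formula shows that the multiplicities are not $O(\lambda^2)$. For $r=2$ and $r=3$ the true exponents remain unknown, as they do for the square tori. For $r=3$ our bound contains an $\varepsilon$ which is absent from the results of \cite{iw,wang} on products of three spheres or Zoll manifolds.

We have proved the criterion for the two-term formula \eqref{eq.two} only for homogeneous spaces. On a general biquotient the potential in Lemma~\ref{spec} moves each eigenvalue by a bounded amount, which is exactly the scale of the second term. It would be interesting to know whether \eqref{eq.two} holds on every irrational biquotient of rank at least five.

Finally, the method uses the fact that the Laplacian is a Casimir operator up to a bounded term. It gives no information on general invariant metrics, or on products all of whose factors are arbitrary.

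\end{document}
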